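# Maxwell–Bloch equations without spectral broadening: an elementary proof of the asymptotics near the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotlyarov and Minakov showed that a pulse entering a long two-level laser amplifier first grows according to a Bessel law and then breaks into a train of narrow pulses of increasing height. Their proof is a nonlinear steepest descent analysis of a matrix Riemann–Hilbert problem with Hermite parametrices. We prove all four parts of their light-cone theorem, with the same error terms and under weaker hypotheses, from Cauchy's formula, integration by parts and Laplace's method. The main point is that one column of the Jost matrix is bounded by 1 in a half-plane. Its Taylor coefficients at the saddle point obey an approximate two-term recursion, and the bound forces all but two of them to be small. These two give the pulse.

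**Keywords:** Maxwell–Bloch equations, laser amplifier, asymptotic solitons, Laplace's method.

## 1. Introduction and results

For an infinitely narrow spectral line, the Maxwell–Bloch (MB) equations read

$$
\mathcal E_t+\mathcal E_x=\rho,\qquad \rho_t=\mathcal N\mathcal E,\qquad \mathcal N_t=-\operatorname{Re}(\overline{\mathcal E}\rho). \tag{1.1}
$$

Here $\mathcal E$ is the complex envelope of the field, $\rho$ is the polarization and $\mathcal N$ is the population inversion. A pulse $\mathcal E_1$ entering a fully inverted medium corresponds to the mixed problem in $t,x\ge0$ with

$$
\mathcal E(t,0)=\mathcal E_1(t),\qquad \mathcal E(0,x)=\rho(0,x)=0,\qquad \mathcal N(0,x)=1. \tag{1.2}
$$

Inverse scattering for the MB equations goes back to [1]. The amplifier was studied by Manakov [12] and by Manakov and Novokshenov [13]; see also [7]. Riemann–Hilbert (RH) formulations were given in [5] and by Li and Miller [11], who analysed the regime $x/t\to0$. Trains of asymptotic solitons behind a wave front were found by Khruslov [8] for the Korteweg–de Vries equation, by means of the linear integral equations of scattering theory. RH treatments of such trains, based on Laguerre polynomials, appear in [3, 9].

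The theorem considered here is due to Kotlyarov and Minakov [10, Theorem 1.1], and theirs is the only proof we know. They establish the solvability of an RH problem with pole conditions, deform its contour and apply the Deift–Zhou method [4]. The pulse train requires parametrices built from Hermite polynomials, with two different rational corrections for the two halves of each strip.

Our proof solves no inverse problem. We start from the solution of (1.1), (1.2), which Picard iteration provides. The classical integral equation of inverse scattering then holds as an identity for a function already known to be bounded by 1. This bound replaces the solvability theory, the parametrices and the small-norm estimates.

Several ingredients are borrowed. The identity (3.1) is a form of the Zakharov–Shabat integral equation [14], and we derive it by using both Lax equations at once, as in [5, 6]. The scaling to the saddle point is that of [10]. The Rodrigues formula in Lemma 4.4 is our substitute for the Hermite polynomials used there. What we add is the recursion of Lemma 4.4 and its combination with the a priori bound.

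### Formulation of results

Let $r(k)$ be the reflection coefficient of $\mathcal E_1$, defined in Section 2. Fix a real number $m>1$. Both assumptions below concern $k\to\infty$, uniformly in $\operatorname{Im}k\ge0$, and the first implies the second.

**Assumption 1.** $r(k)=Ck^{-m}+O(k^{-m-1})$ with $C\neq0$.

**Assumption 2.** $|r(k)|\asymp|k|^{-m}$.

For $t>x>0$ put

$$
\tau=t-x,\qquad \xi=2\sqrt{x\tau},\qquad k_0=\frac12\sqrt{\frac x\tau}=\frac x\xi,\qquad r_0=r(ik_0).
$$

We write $I_\nu$ for the modified Bessel function of the first kind.

**Theorem 1.1** (Near the light cone). *Let $\mathcal E_1\in L^1(0,\infty)$. Problem (1.1), (1.2) has a unique solution, with the following behaviour.*

**I.** *Under Assumption 1, as $k_0\to\infty$, uniformly for $0<\xi\le2$,*

$$
\begin{aligned}
\mathcal E&=4k_0r_0I_{m-1}(\xi)+O(k_0^{-m}),\\
\mathcal N&=1-2|r_0|^2I_m(\xi)^2+O(k_0^{-2m-1}),\\
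\rho&=2r_0I_m(\xi)+O(k_0^{-m-1}).
\end{aligned}
$$

**II.** *Fix $\varepsilon_1>0$ and put $p_1=m\ln x-m\ln(\xi/2)-\xi$. Under Assumption 1, as $x\to\infty$, uniformly for*

$$2\le\xi\le m\ln x-(m+\varepsilon_1)\ln\ln x,$$

*we have $e^{-p_1}=O((\ln x)^{-\varepsilon_1})$ and*

$$
\begin{aligned}
\mathcal E&=4k_0r_0I_{m-1}(\xi)+O(e^{-p_1}+k_0e^{-2p_1}),\\
\mathcal N&=1-2|r_0|^2I_m(\xi)^2+O(k_0^{-1}e^{-2p_1}+e^{-3p_1}),\\
\rho&=2r_0I_m(\xi)+O(k_0^{-1}e^{-p_1}+e^{-2p_1}).
\end{aligned}
$$

**III.** *Fix $\varepsilon_2\in(0,\frac12)$ and $K>m$, and put $p_2=m\ln x-\xi-(m-\frac12)\ln(\xi/2)$. Under Assumption 2, as $x\to\infty$, uniformly for*

$$m\ln x-K\ln\ln x\le\xi\le m\ln x-(m+\varepsilon_2-\tfrac12)\ln\ln x,$$

*we have $e^{-p_2}=O((\ln x)^{-\varepsilon_2})$ and*

$$
\begin{aligned}
\mathcal E&=\frac{4k_0r_0e^{\xi}}{\sqrt{2\pi\xi}}\Big(1+O\big((\ln x)^{-1}+e^{-p_2}\big)\Big),\\
\mathcal N&=1-\frac{|r_0|^2e^{2\xi}}{\pi\xi}+O\big(e^{-2p_2}(\ln x)^{-1}+e^{-3p_2}\big),\\
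\rho&=\frac{2r_0e^{\xi}}{\sqrt{2\pi\xi}}+O\big(e^{-p_2}(\ln x)^{-1}+e^{-2p_2}\big).
\end{aligned}
$$

**IV.** *Fix an integer $n\ge0$ and put*

$$\Theta_n=\xi-\Big(n+\frac12\Big)\ln\frac\xi2+\ln\frac{n!\,|r_0|}{\sqrt\pi\,2^{3n+2}}.$$

*Under Assumption 2, as $x\to\infty$, uniformly for*

$$m\ln x+(n-m)\ln\ln x\le\xi\le m\ln x+(n+1-m)\ln\ln x,$$

*we have*

$$
\begin{aligned}
\mathcal E&=4k_0\left(\frac{(-1)^ne^{i\arg r_0}}{\cosh\Theta_n}+O\big((\ln x)^{-1/2}\big)\right),\\
\mathcal N&=1-\frac2{\cosh^2\Theta_n}+O\big((\ln x)^{-1/2}\big),\\
\rho&=\frac{2(-1)^{n-1}e^{i\arg r_0}\tanh\Theta_n}{\cosh\Theta_n}+O\big((\ln x)^{-1/2}\big).
\end{aligned}
$$

**Remark 1.1.** Since $t=x+\xi^2/(4x)$, these are exactly the domains and formulae of [10, Theorem 1.1]. That theorem also requires $m\ge2$ and $\int_0^\infty t|\mathcal E_1|\,dt<\infty$, which we do not need. The paper [10] has a second, independent theorem, on compactly supported pulses in the sectors $\sigma\le x/t\le1-\sigma$. It is not treated here.

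**Remark 1.2.** Under Assumption 2, $\mathcal E_1$ agrees almost everywhere with a continuous function (Proposition 3.1). Pointwise statements about $\mathcal E$ refer to this representative.

Section 2 collects elementary facts on the Lax pair, and Section 3 derives the integral identity. The asymptotics are proved in Section 4. Existence, uniqueness and causality are proved in the Appendix.

**Notations.** The standard basis of $\mathbb C^2$ is $e_1,e_2$, the norm is Euclidean, and $\sigma_3=\operatorname{diag}(1,-1)$. For $v=(v_1,v_2)^T$ put

$$v^\perp=(-\overline{v_2},\overline{v_1})^T.$$

This map is an antilinear isometry, $v^{\perp\perp}=-v$, and $v^\perp$ is orthogonal to $v$. Implied constants may depend on $\mathcal E_1$ and on fixed parameters and indices, but not on $t$ or $x$.

## 2. Basic solutions of the Ablowitz–Kaup–Newell–Segur equations

We use $\tau,x\ge0$ as independent variables and set

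$$
H=\frac12\begin{pmatrix}0&\mathcal E\\-\overline{\mathcal E}&0\end{pmatrix},\qquad
F=\begin{pmatrix}\mathcal N&\rho\\ \overline\rho&-\mathcal N\end{pmatrix}.
$$

By the Appendix, $F$ is continuous, has operator norm 1 and equals $\sigma_3$ at $\tau=0$. The MB equations become

$$H_x=\tfrac14[\sigma_3,F],\qquad F_\tau=[F,H]. \tag{2.1}$$

Let $\Psi(\tau,x;k)$ be the solution, entire in $k$, of

$$\Psi_\tau=U\Psi,\qquad U=-ik\sigma_3-H,\qquad \Psi|_{\tau=0}=I. \tag{2.2}$$

Denote its normalized columns by

$$f=(f_1,f_2)^T=e^{ik\tau}\Psi e_1,\qquad g=e^{-ik\tau}\Psi e_2.$$

We usually display only the argument $k$.

**Lemma 2.1.** *Let $\tau>0$ and $x\ge0$.*

(a) *We have $g(k)=f(\overline k)^\perp$. Moreover, $|f(k)|\le1$ for $\operatorname{Im}k\ge0$, and $|f(k)|\le e^{2\tau|\operatorname{Im}k|}$ for all $k$.*

(b) *As $y\to+\infty$, $f(iy)\to e_1$. If $\tau$ is a Lebesgue point of $\mathcal E_1$, then also $4y\overline{f_2(iy)}\to\mathcal E$.*

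(c) *$\mathcal N=1-2|f_2(0)|^2$ and $\rho=2f_1(0)\overline{f_2(0)}$.*

(d) *For $k\ne0$, the matrix $Z=\Psi e^{ix\sigma_3/(4k)}$ satisfies $Z_x=\frac i{4k}FZ$.*

*Proof.* (a) The symmetry follows from $(U(\overline k)v)^\perp=U(k)v^\perp$. Next,

$$\partial_\tau f_1=-\tfrac12\mathcal Ef_2,\qquad \partial_\tau f_2=2ikf_2+\tfrac12\overline{\mathcal E}f_1,\qquad f|_{\tau=0}=e_1.$$

Hence $\partial_\tau|f|^2=-4\operatorname{Im}k\,|f_2|^2$, which gives both bounds.

(b) For $k=iy$ these equations give

$$f_2(\tau)=\frac12\int_0^\tau e^{-2y(\tau-s)}\,\overline{\mathcal E(s)}\,f_1(s)\,ds.$$

Since $|f_1|\le1$ and $\mathcal E$ is locally integrable, $f_2\to0$ uniformly on bounded $\tau$-intervals. Therefore $f_1\to1$ uniformly on them. The kernel $2ye^{-2y(\tau-s)}$ is an approximate identity, so $4yf_2\to\overline{\mathcal E}$ at Lebesgue points of $\mathcal E(\cdot,x)$. These are the Lebesgue points of $\mathcal E_1$, because $\mathcal E-\mathcal E_1=\int_0^x\rho\,dx'$ is continuous.

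(c) At $k=0$ the matrix $\Psi$ is unitary. Both $F$ and $\Psi\sigma_3\Psi^{-1}=2f\overline f^{\,T}-I$ solve the second equation in (2.1) with initial value $\sigma_3$. They are therefore equal.

(d) By (2.1), $H$ is a $C^1$ function of $x$ with values in $L^1_{\rm loc}(d\tau)$, so (2.2) may be differentiated in $x$. Put $X=\Psi_x-\frac i{4k}(F\Psi-\Psi\sigma_3)$. Then

$$(\Psi_x)_\tau=U\Psi_x-\tfrac14[\sigma_3,F]\Psi,\qquad (F\Psi)_\tau=UF\Psi+ik[\sigma_3,F]\Psi.$$

Thus $X_\tau=UX$. As $X=0$ at $\tau=0$, it vanishes identically, which is the claim. ∎

### Spectral coefficients

Let $\Phi(\tau;k)$ be the vector solution of $\Phi_\tau=U\Phi$ at $x=0$ with $e^{-ik\tau}\Phi\to e_2$ as $\tau\to+\infty$. Define

$$\Phi(0;k)=(b(k),a(k))^T,\qquad r(k)=b(k)/a(k).$$

We use the following classical consequences of the Volterra equation for $\Phi$ with $\mathcal E_1\in L^1$ [2, Chapter 1]. The function $e^{-ik\tau}\Phi$ is analytic in $\operatorname{Im}k>0$ and bounded for $\tau\ge0$, $\operatorname{Im}k\ge0$. Also, $a(k)\to1$ as $k\to\infty$ in that half-plane.

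From now on Assumption 2 is in force. Fix $\kappa>0$ such that $|a(k)|\ge\frac12$ and $|r(k)|\asymp|k|^{-m}$ throughout $\operatorname{Im}k\ge\kappa$.

## 3. Integral representation

Put $\theta(k)=\tau k-x/(4k)$.

**Proposition 3.1.** *Let $\tau>0$, $x\ge0$ and $\eta\ge\kappa$. Let $\Sigma$ be the line $\operatorname{Im}s=\eta$, oriented from left to right. Then*

$$g(k)=e_2+\frac1{2\pi i}\int_\Sigma\frac{r(s)e^{-2i\theta(s)}f(s)}{s-k}\,ds,\qquad \operatorname{Im}k\le0. \tag{3.1}$$

*The pulse $\mathcal E_1$ has a continuous representative on $(0,\infty)$, and with this choice*

$$\mathcal E=\frac2\pi\int_\Sigma r(s)e^{-2i\theta(s)}f_1(s)\,ds. \tag{3.2}$$

*Proof.* Consider

$$V=re^{-2i\theta}f+g=e^{-i\theta}Z\,(r,1)^T.$$

At $x=0$ it equals $e^{-ik\tau}\Phi/a$, which is bounded for $\operatorname{Im}k\ge\kappa$. By Lemma 2.1(d), $V_x=\frac i{4k}(F+I)V$, so $|V|$ grows by at most the factor $e^{x/(2\kappa)}$. Thus $V$ is analytic and bounded on and above $\Sigma$. By Lemma 2.1(a), $g$ is analytic and bounded on and below $\Sigma$.

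For $k,k'$ in the closed lower half-plane, the kernel $Q(s)=(s-k)^{-1}-(s-k')^{-1}$ is $O(s^{-2})$. Closing the contour upwards for $V$ and downwards for $g$, we get

$$\int_\Sigma re^{-2i\theta}fQ\,ds=\int_\Sigma(V-g)Q\,ds=2\pi i\,\big(g(k)-g(k')\big).$$

The function $re^{-2i\theta}f$ is integrable on $\Sigma$ because $m>1$. Letting $k'\to-i\infty$ and using Lemma 2.1(a),(b) gives (3.1).

Take the first component of (3.1) at $k=-iy$, multiply it by $-4y$ and let $y\to\infty$. By Lemma 2.1(b), this gives (3.2) at every Lebesgue point of $\mathcal E_1$. The right side of (3.2) is continuous in $\tau$ by dominated convergence. The case $x=0$ therefore supplies the continuous representative, for which every $\tau>0$ is a Lebesgue point. ∎

## 4. Asymptotic analysis near the light cone. Proof of Theorem 1.1

### 4.1. Scaling and basic estimates

In all four parts $k_0=x/\xi\to\infty$. We may thus take $\eta=k_0$, so that $\Sigma$ passes through the saddle point $ik_0$ of $\theta$.

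Substitute $s=ik_0z$, and from now on write $f(z)$ for $f(ik_0z)$. Then $|f(z)|\le1$ for $\operatorname{Re}z\ge0$. Let $L$ be the line $\operatorname{Re}z=1$, oriented upwards; it is the image of $\Sigma$ with the orientation reversed. Put

$$
R(z)=r(ik_0z),\qquad \varphi(z)=-2i\theta(ik_0z)=\frac\xi2\Big(z+\frac1z\Big),\qquad
\langle h\rangle=\frac1{2\pi i}\int_LhRe^{\varphi}\,dz.
$$

Proposition 3.1, with $k=-ik_0u$, becomes

$$
f(\overline u)^\perp=e_2-\Big\langle\frac f{z+u}\Big\rangle\quad(\operatorname{Re}u\ge0),\qquad \mathcal E=4k_0\langle f_1\rangle. \tag{4.1}
$$

We also introduce

$$
w=\frac{z-1}{z+1},\qquad \delta=\frac{k_0^{-m}e^\xi}{\sqrt{1+\xi}},\qquad d\mu=k_0^{-m}|z|^{-m}|e^\varphi|\,|dz|,
$$

and the segment $L_0=\{1+iy:|y|\le\frac14\}$. By Assumption 2, $\langle h\rangle=O(\int_L|h|\,d\mu)$.

**Lemma 4.1.** (a) *For fixed $j\ge0$, uniformly in $\xi>0$,*

$$\int_L|w|^j\,d\mu=O\big(\delta(1+\xi)^{-j/2}\big),\qquad \mu(L\setminus L_0)=O(\delta e^{-\xi/40}).$$

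(b) *Uniformly over analytic functions $G$ with $|G|\le1$ in $|z-1|<\frac12$,*

$$\frac1{2\pi i}\int_{L_0}Ge^\varphi\,dz=\frac{e^\xi}{\sqrt{2\pi\xi}}\big(G(1)+O(\xi^{-1})\big),\qquad \xi\to\infty.$$

*Proof.* For $z=1+iy$ we have $|w|\le\min(1,|y|)$ and

$$\varphi-\xi=-\frac{\xi y^2}{2(1+iy)}.$$

The real part of the last expression is at most $-\xi y^2/4$ on $L_0$ and at most $-\xi/34$ on $L\setminus L_0$. Since $|z|^{-m}$ is integrable, (a) follows. On $L_0$, Taylor's formula gives

$$
Ge^{\varphi-\xi}=e^{-\xi y^2/2}\Big(G(1)+iyG'(1)+\tfrac i2G(1)\xi y^3\Big)+O\big((y^2+\xi y^4+\xi^2y^6)e^{-\xi y^2/4}\big).
$$

The odd terms integrate to zero, and (b) follows. ∎

**Lemma 4.2.** *Uniformly in $\xi>0$,*

$$
\mathcal E=4k_0\big(\langle1\rangle+O(\delta^3)\big),\qquad
\rho=2\langle z^{-1}\rangle+O(\delta^3),\qquad
\mathcal N=1-2|\langle z^{-1}\rangle|^2+O(\delta^4).
$$

*Proof.* The two components of the first equation in (4.1) are

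$$\overline{f_2(\overline u)}=\Big\langle\frac{f_1}{z+u}\Big\rangle,\qquad \overline{f_1(\overline u)}=1-\Big\langle\frac{f_2}{z+u}\Big\rangle.$$

Here $|z+u|\ge1$ and $\mu(L)=O(\delta)$. Since $|f_1|\le1$, the first gives $f_2=O(\delta)$ in the closed right half-plane. The second then gives $f_1=1+O(\delta^2)$ there. Consequently

$$\langle f_1\rangle=\langle1\rangle+O(\delta^3),\qquad \overline{f_2(0)}=\langle z^{-1}\rangle+O(\delta^3).$$

Now use (4.1) and Lemma 2.1(c). ∎

### 4.2. Proof of Theorem 1.1, parts I and II

For $\nu>0$, Laplace inversion gives $\frac1{2\pi i}\int_Lz^{-\nu-1}e^{\xi z/2}dz=(\xi/2)^\nu/\Gamma(\nu+1)$. Expanding $e^{\xi/(2z)}$ in its power series, we recover the classical formula

$$\frac1{2\pi i}\int_Lz^{-\nu-1}e^\varphi\,dz=I_\nu(\xi).$$

Under Assumption 1, $R(z)=z^{-m}\big(r_0+O(k_0^{-m-1})\big)$ on $L$. Hence

$$\langle1\rangle=r_0I_{m-1}(\xi)+O(\delta/k_0),\qquad \langle z^{-1}\rangle=r_0I_m(\xi)+O(\delta/k_0).$$

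As $\langle z^{-1}\rangle=O(\delta)$, Lemma 4.2 yields

$$
\begin{aligned}
\mathcal E&=4k_0r_0I_{m-1}(\xi)+O(\delta+k_0\delta^3),\\
\mathcal N&=1-2|r_0|^2I_m(\xi)^2+O(k_0^{-1}\delta^2+\delta^4),\\
\rho&=2r_0I_m(\xi)+O(k_0^{-1}\delta+\delta^3).
\end{aligned} \tag{4.2}
$$

In part I we have $\delta\asymp k_0^{-m}$, and (4.2) implies the claim. In part II we have $\xi\le m\ln x$, so

$$2^{-m}\delta\le e^{-p_1}=x^{-m}(\xi/2)^me^\xi=O\big((\ln x)^{-\varepsilon_1}\big).$$

Again (4.2) implies the claim. ∎

### 4.3. Proof of Theorem 1.1, part III

In parts III and IV, $\xi=m\ln x+\beta\ln\ln x$ with $\beta$ bounded. Since $k_0=x/\xi$, this gives

$$\xi\asymp\ln x,\qquad \delta\asymp e^{-p_2}\asymp\xi^{\,m+\beta-1/2}. \tag{4.3}$$

In part III, $m+\beta-\frac12\le-\varepsilon_2$, so $e^{-p_2}=O((\ln x)^{-\varepsilon_2})$.

By Assumption 2, the functions $R/r_0$ and $R/(r_0z)$ are uniformly bounded in $|z-1|<\frac12$. Lemma 4.1 therefore shows that both $\langle1\rangle$ and $\langle z^{-1}\rangle$ have the form

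$$\frac{r_0e^\xi}{\sqrt{2\pi\xi}}\big(1+O(\xi^{-1})\big).$$

The modulus of this quantity is of exact order $\delta$. Substitution into Lemma 4.2 proves part III. ∎

### 4.4. Taylor coefficients at the saddle point

The variable $w$ maps $\operatorname{Re}z>0$ onto the unit disc and sends the saddle point to the origin. Write

$$f=\sum_{j\ge0}c_jw^j,\qquad c_j\in\mathbb C^2.$$

Since $|f|\le1$, Cauchy's inequality gives $|c_j|\le1$.

For $\operatorname{Re}u>0$ and $\omega=(u-1)/(u+1)$ we have

$$\frac1{z+u}=\frac{(1-w)(1-\omega)}{2(1-w\omega)}=\frac{1-w}2-\frac{(1-w)^2}2\sum_{j\ge0}w^j\omega^{j+1}.$$

Also, $f(\overline u)^\perp=\sum_j c_j^\perp\omega^j$ and $dw=\frac12(1-w)^2dz$. Comparing powers of $\omega$ in (4.1), we obtain the exact relations

$$c_{j+1}^\perp=\frac12\big\langle(1-w)^2w^jf\big\rangle=\frac1{2\pi i}\int_Lw^jfRe^\varphi\,dw,\qquad j\ge0. \tag{4.4}$$

**Lemma 4.3.** *For fixed $J\ge1$,*

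$$\sum_{j>J}|c_j|=O(\delta\xi^{-J/2}),\qquad \langle f\rangle=2\sum_{j=1}^Jj\,c_j^\perp+O(\delta\xi^{-J/2}).$$

*Moreover, $\sum_{j\ge0}c_j=e_1$ and $\sum_{j\ge0}(-1)^jc_j=f|_{z=0}$.*

*Proof.* On $L$ we have $|1-w|^2=1-|w|^2$, so $\sum_{j\ge J}|1-w|^2|w|^j\le2|w|^J$. The first estimate now follows from (4.4) and Lemma 4.1(a). For the second, multiply the identity

$$1=(1-w)^2\sum_{j=1}^Jjw^{j-1}+w^J(J+1-Jw)$$

by $f$, apply $\langle\cdot\rangle$, and use the same two facts.

The Taylor series thus converges absolutely on the closed disc. Letting $w\to1$ along the real axis gives $\sum c_j=e_1$ by Lemma 2.1(b). Letting $w\to-1$ gives the value at $z=0$. ∎

The next lemma contains the mechanism that produces the pulses. Put

$$D_j=\frac{(-1)^jj!}{(4\xi)^j}\cdot\frac{r_0e^\xi}{2\sqrt{2\pi\xi}}.$$

Directly from the definitions, for $\xi\ge1$,

$$D_j=(-1)^je^{i\arg r_0}e^{\Theta_j},\qquad |D_j|\asymp\delta\xi^{-j}. \tag{4.5}$$

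**Lemma 4.4.** *For fixed $j\ge0$, as $\xi\to\infty$ and $k_0\to\infty$,*

$$c_{j+1}^\perp=D_j\Big(c_j+O\Big(\xi^{-1}+\sum_{l<j}|c_l|\Big)\Big)+O(\xi^{-1}). \tag{4.6}$$

*Proof.* In terms of $w$,

$$\varphi=\xi\,\frac{1+w^2}{1-w^2},\qquad \partial_w\varphi=\frac{4\xi w}{(1-w^2)^2}.$$

Define $q_j$ by the Rodrigues formula

$$q_je^\varphi=(4\xi)^{-j}(1-w^2)^{2j}\,\partial_w^je^\varphi.$$

Then $q_0=1$, and differentiation gives

$$q_{j+1}=wq_j+\frac{1-w^2}{4\xi}\big((1-w^2)q_j'+4jwq_j\big).$$

Thus $q_j-w^j$ is a polynomial of degree at most $3j$ whose coefficients are $O(\xi^{-1})$. We evaluate

$$S=\frac1{2\pi i}\int_Lq_jfRe^\varphi\,dw$$

in two ways.

First, (4.4) and the bound $|c_l|\le1$ give $S=c_{j+1}^\perp+O(\xi^{-1})$.

Second, put $G=(1-w^2)^{2j}fR/r_0$. This function is analytic and uniformly bounded in $|z-1|<\frac34$, so each of its derivatives is uniformly bounded in $|z-1|<\frac12$. Restrict the integral to $L_0$, insert the Rodrigues formula and integrate by parts $j$ times. By Lemma 4.1(a), the discarded part is $O(\delta e^{-\xi/40})$. So are the boundary terms, since $|e^{\varphi}|=e^{\xi-\xi/34}$ at the ends of $L_0$. By (4.5), both errors are $O(|D_j|/\xi)$. Therefore

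$$
S=\frac{r_0}{(-4\xi)^j}\,\frac1{2\pi i}\int_{L_0}(\partial_w^jG)\,e^\varphi\,dw+O\Big(\frac{|D_j|}\xi\Big)
=D_j\Big(\frac1{j!}\,\partial_w^jG\big|_{w=0}+O(\xi^{-1})\Big).
$$

The last step uses Lemma 4.1(b) and $dw/dz=\frac12$ at $z=1$.

Finally, the scalar factor $(1-w^2)^{2j}R/r_0$ equals 1 at $w=0$, and each of its Taylor coefficients is uniformly bounded. The $j$-th Taylor coefficient of $G$ is thus $c_j+O(\sum_{l<j}|c_l|)$. Equating the two expressions for $S$ gives (4.6). ∎

### 4.5. Proof of Theorem 1.1, part IV

Put $\varepsilon=\xi^{-1/2}\asymp(\ln x)^{-1/2}$. In the domain of part IV, the exponent in (4.3) lies in $[n-\frac12,n+\frac12]$. By (4.5),

$$D_j^{-1}=O(\varepsilon)\quad(j<n),\qquad D_j=O(\varepsilon)\quad(j>n).$$

*Step 1: only $c_n$ and $c_{n+1}$ survive.* For $j<n$, divide (4.6) by $D_j$ and use $|c_{j+1}|\le1$. Induction on $j$ gives $c_j=O(\varepsilon)$.

For $n<j\le2n+1$, relation (4.6) gives $c_{j+1}=O(\varepsilon)$ directly. The remaining coefficients are covered by Lemma 4.3 with $J=2n+2$, because $\delta\xi^{-n-1}=O(\varepsilon)$. That lemma now reduces to

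$$
\begin{aligned}
c_n+c_{n+1}&=e_1+O(\varepsilon),\\
f|_{z=0}&=(-1)^n(c_n-c_{n+1})+O(\varepsilon),\\
\langle f\rangle&=2nc_n^\perp+2(n+1)c_{n+1}^\perp+O(\varepsilon).
\end{aligned} \tag{4.7}
$$

*Step 2: the two surviving coefficients.* Write $D=D_n$. Applying $\perp$ to (4.6) with $j=n$ gives

$$c_{n+1}=-\overline D\,c_n^\perp+O\big((1+|D|)\varepsilon\big).$$

Together with the first line of (4.7), this yields

$$c_n-\overline D\,c_n^\perp=e_1+O\big((1+|D|)\varepsilon\big).$$

Since $v^\perp$ is orthogonal to $v$, the real-linear map $v\mapsto v-\overline Dv^\perp$ multiplies all norms by $\sqrt{1+|D|^2}$. It sends $(1,\overline D)^T/(1+|D|^2)$ to $e_1$. Hence, whatever the size of $D$,

$$
c_n=\frac{(1,\overline D)^T}{1+|D|^2}+O(\varepsilon),\qquad
c_{n+1}=\frac{(|D|^2,-\overline D)^T}{1+|D|^2}+O(\varepsilon).
$$

*Step 3: reconstruction of $\mathcal E,\mathcal N,\rho$.* Substitute these values into (4.7) and use $D=(-1)^ne^{i\arg r_0}e^{\Theta_n}$. We find

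$$
\langle f_1\rangle=\frac{2D}{1+|D|^2}+O(\varepsilon)=\frac{(-1)^ne^{i\arg r_0}}{\cosh\Theta_n}+O(\varepsilon)
$$

and

$$
f|_{z=0}=\frac{(-1)^n}{1+|D|^2}\begin{pmatrix}1-|D|^2\\2\overline D\end{pmatrix}+O(\varepsilon)
=\begin{pmatrix}(-1)^{n-1}\tanh\Theta_n\\ e^{-i\arg r_0}/\cosh\Theta_n\end{pmatrix}+O(\varepsilon).
$$

The formula $\mathcal E=4k_0\langle f_1\rangle$ and Lemma 2.1(c) now give the three statements of part IV. This completes the proof of Theorem 1.1. ∎

## Appendix. Existence, uniqueness and causality

We return to the variables $t,x$ and extend $\mathcal E_1$ by zero to $t\le0$. As in [10], solutions are understood in integrated form. That is,

$$\mathcal E(t,x)=\mathcal E_1(t-x)+\int_0^{\min(t,x)}\rho(t-s,x-s)\,ds, \tag{A.1}$$

and for each $x$ the pair $(\rho,\mathcal N)$ is an absolutely continuous solution of the last two equations in (1.1) with initial value $(0,1)$. The argument below is the usual Picard iteration. Related uniqueness proofs are given in the appendices of [10, 11].

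**Proposition A.1.** *For $\mathcal E_1\in L^1(0,\infty)$ there is exactly one solution. The functions $\rho,\mathcal N$ are continuous, satisfy $|\rho|^2+\mathcal N^2=1$, and equal $0,1$ for $t\le x$.*

*Proof.* The last two equations in (1.1) rotate the vector $(\operatorname{Re}\rho,\operatorname{Im}\rho,\mathcal N)$ with angular velocity $(-\operatorname{Im}\mathcal E,\operatorname{Re}\mathcal E,0)$. This vector therefore has unit length. Moreover, the vectors driven by two fields $\mathcal E,\widetilde{\mathcal E}$ differ at time $t$ by at most $\int_0^t|\mathcal E-\widetilde{\mathcal E}|\,ds$.

Given a bounded Borel function $\rho$, define $\mathcal E$ by (A.1), and let $T\rho$ be the polarization driven by $\mathcal E$. Solutions correspond exactly to fixed points of $T$. If $\|\cdot\|_t$ is the supremum norm on $[0,t]\times[0,\infty)$, then

$$\|T\rho-T\widetilde\rho\|_t\le t\int_0^t\|\rho-\widetilde\rho\|_s\,ds,
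\qquad\text{hence}\qquad
\|T^l\rho-T^l\widetilde\rho\|_t\le\frac{t^{2l}}{l!}\|\rho-\widetilde\rho\|_t.$$

So $T$ has a unique fixed point, which is the limit of $T^l0$, uniformly on each strip.

If $\rho$ is continuous, then $x\mapsto\mathcal E(\cdot,x)$ is continuous into $L^1_{\rm loc}$, so the driven pair is continuous. If $\rho=0$ for $t\le x$, then $\mathcal E=0$ there, and the driven pair equals $(0,1)$ there. Both properties pass from the iterates to the limit. ∎
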